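\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\ch}{\mathcal H}
\newcommand{\cp}{\mathcal P}
\newcommand{\ct}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
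\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\begin{document}

\title{An elementary approach to equivariant Higgs categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$, of order invertible in the ground field, act on an
ice quiver with potential. Wu showed that the equivariant objects of the
Higgs category form a Frobenius extriangulated category with a canonical
cluster-tilting object, and that this is the Higgs category of another ice
quiver with potential. We give an elementary proof. The two relative
Ginzburg algebras are compared by applying the chain rule to a matrix
trace, and the categories are compared by averaging over $G$. Calabi--Yau
completions, Hochschild homology and monads are not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

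\section{Introduction}

Much of the structure of the cluster algebras of Fomin and Zelevinsky
\cite{FZ} can be read off from categories with cluster-tilting objects.
Such categories were built for acyclic quivers by
Buan--Marsh--Reineke--Reiten--Todorov \cite{BMRRT} and for Jacobi-finite
quivers with potential by Amiot \cite{Am}. Coefficients are modelled by
projective-injective objects, as in the work of Geiss--Leclerc--Schr\"oer
\cite{GLS}. For an ice quiver with potential $(Q,F,W)$ with relative
Ginzburg algebra $\Ga$, the appropriate model is the Higgs category
$\ch(\Ga)$ of Wu \cite{W23} and Keller--Wu \cite{KW}, an extension-closed
subcategory of the relative cluster category $\cc(\Ga)$.

Demonet \cite{D11} reached skew-symmetrizable cluster algebras by adding
the action of a finite group $G$, and Wu \cite{W} carried this method over
to Higgs categories. The main theorem of that paper
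\cite[Proposition 5.4 and Theorem 5.9]{W} gives equivalences
\[
\cc(\Ga_G)\simeq\cc(\Ga*G)\iso\cc(\Ga)^G,\qquad
\ch(\Ga_G)\iso\ch(\Ga)^G
\]
of triangulated and of Frobenius extriangulated categories respectively,
where $\Ga_G$ is the relative Ginzburg algebra of a new ice quiver with
potential $(Q_G,F_G,W_G)$. It also determines the projective-injective
objects of $\ch(\Ga)^G$ and a canonical cluster-tilting object.

The proof in \cite{W} has two parts. The algebras $\Ga*G$ and $\Ga_G$ are
compared through equivariant deformed relative Calabi--Yau completions,
following Le Meur's treatment of the case $F=\emptyset$ \cite{LM}. The
categories are then compared using separable monads \cite{Ch}, Elagin's
theorem on equivariant triangulated structures \cite{El}, and the
realization of $\cc(\Ga)$ inside $\per\Ga$ from \cite{KW}. The second part
can be shortened with Sun's theorem on equivariant Verdier quotients
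\cite[Theorem 3.9]{Sun}; see \cite{Chr,KK} for other general frameworks.
For the first part, the only direct arguments we know assume
$F=\emptyset$ and that $G$ has order two (Amiot--Plamondon \cite{AP}) or is
abelian (Giovannini--Pasquali--Plamondon \cite{GPP}). They rely on bases of
arrows which $G$ permutes up to scalars. Our aim is to prove the whole
theorem directly, for every finite group of invertible order.

Section \ref{S2} fixes the notation. Section \ref{S3} contains the main
simplification. We regard the elements of $\Ga*G$ as matrices over a corner
$\ep(\Ga*G)\ep$, and we define the potential, the dual arrows $b^*$ and the
loops $t_\la$ of $\Ga_G$ by three traces:
\[
W_G=\tr W,\qquad
\sum_b bb^*=\tr\sum_a aa^*,\qquad
\sum_\la t_\la=\tr\sum_i t_i .
\]
The Ginzburg differential then comes out of the chain rule, and one
comparison of dual bases shows that these elements are free generators.
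This gives an isomorphism of dg algebras $\Ga_G\cong\ep(\Ga*G)\ep$
(Theorem \ref{Thm:corner}). The quiver $Q_G$ is due to Demonet \cite{D10},
and $W_G$, together with its expression as a trace, to Le Meur \cite{LM}.
That cyclic derivatives compute the gradient of a trace is well known, see
\cite{Gi}. Related computations in Morita reductions of skew group algebras
appear in \cite{CBH,D10,BSW,LM2}.

In Section \ref{S4} we show $\cc(\Ga*G)\simeq\cc(\Ga)^G$, using only that
on both sides each object is a retract of an induced one. This is the
classical averaging argument \cite{RR}, which also underlies
\cite{Ch,Sun,LM}, and we claim no novelty for it. In Section \ref{S5} we
deduce the main theorem (Theorem \ref{Thm:main}) by adjunction, as Demonet
\cite{D11} does for exact categories.

Beyond standard facts on triangulated categories, the only input is the
case $G=1$, which is due to Keller--Wu and is also an input of \cite{W}.
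A reader who quotes it can stop after Section \ref{S5}. Since the current
version of \cite{KW} works over an algebraically closed field of
characteristic zero, Appendix \ref{SA} proves that case over any field.

\section{Preliminaries}\label{S2}

Let $k$ be a field. Modules are right modules unless stated otherwise.

\subsection{Relative Ginzburg algebras}
Let $Q$ be a finite quiver and $F$ a subquiver, not necessarily full, whose
vertices and arrows are called frozen. Put $R=kQ_0$, $V=kQ_1$, $V_F=kF_1$
and $e=\sum_{i\in F_0}e_i$. An arrow $a\colon i\to j$ lies in $e_iVe_j$.
The dual space $V^*$ has the dual basis of arrows $a^*\colon j\to i$, and
the annihilator $V_F^\perp\subseteq V^*$ is spanned by the $a^*$ with
$a\notin F_1$. We write $\widehat T$ for the graded tensor algebra,
completed in each degree with respect to path length.

Let $W$ be a potential, that is, a possibly infinite linear combination of
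cycles of length at least two, up to rotation. For $\phi\in V^*$, the
cyclic derivative is given by
\begin{equation}\label{eq:der}
\partial_\phi(x_1\cdots x_m)=
\sum_{l=1}^m\phi(x_l)\,x_{l+1}\cdots x_mx_1\cdots x_{l-1}
\qquad(x_l\in e_{i_{l-1}}Ve_{i_l},\ i_0=i_m).
\end{equation}
We write $\partial_a$ for $\partial_{a^*}$. Add a loop $t_i$ at each vertex
and put $t=\sum_i t_i$.

\begin{Def}
The \emph{Ginzburg algebra} is
$\widetilde\Ga=\widehat T_R(V\oplus V^*\oplus Rt)$, with the three summands
in degrees $0,-1,-2$ and the continuous differential
\[
da=0,\qquad da^*=\partial_aW,\qquad dt=\sum_{a\in Q_1}(aa^*-a^*a).
\]
The \emph{relative Ginzburg algebra} is its dg subalgebra
\[
\Ga=\Ga(Q,F,W)=\widehat T_R\bigl(V\oplus V_F^\perp\oplus(1-e)Rt\bigr).
\]
\end{Def}

\subsection{Relative cluster categories and Higgs categories}\label{S2.2}
Let $A$ be a dg algebra with a closed idempotent $e$ of degree $0$. Let
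$\pvd_eA$ be the subcategory of the derived category formed by the modules
whose total cohomology is finite-dimensional and annihilated by $e$. We
suppose that $\pvd_eA\subseteq\per A$. This holds for $A=\Ga$ (see
\cite{KW} or Lemma \ref{Lem:simple}).

\begin{Def}
The \emph{relative cluster category} $\cc(A)$ is the idempotent completion
of $\per A/\pvd_eA$. The \emph{Higgs category} is
\[
\ch(A)=\{X\in\cc(A)\mid
\Hom(eA,\Si^nX)=0=\Hom(X,\Si^neA)\text{ for all }n>0\}.
\]
\end{Def}

The subcategory $\ch(A)$ is closed under summands and extensions. So it is
extriangulated \cite[Remark 2.18]{NP}: one has
$\mathbb E(X,Y)=\Hom(X,\Si Y)$, and the $\mathbb E$-triangles are the
distinguished triangles with terms in $\ch(A)$. An object $T$ is
\emph{cluster-tilting} if $\add T$ is functorially finite and each of the
conditions $\mathbb E(T,X)=0$ and $\mathbb E(X,T)=0$ is equivalent to
$X\in\add T$.

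\begin{assumption}\label{A:fin}
The quiver with potential $(\overline Q,\overline W)$ obtained by deleting
the frozen vertices is Jacobi-finite, and $\cp=\add e\Ga$ is functorially
finite in $\add\Ga$.
\end{assumption}

\begin{Thm}[Keller--Wu \cite{KW}; see Appendix \ref{SA}]\label{Thm:KW}
Under Assumption \ref{A:fin}:
\begin{itemize}
\item[(a)] $\ch(\Ga)$ is Frobenius, with projective-injective objects $\cp$;
\item[(b)] $\Ga$ is cluster-tilting in $\ch(\Ga)$, and the canonical map
$H^0\Ga\to\End_{\cc(\Ga)}(\Ga)$ is bijective;
\item[(c)] for $X\in\ch(\Ga)$, both $X$ and $\Si X$ are cones of morphisms
in $\add\Ga$, and $\Hom(\Ga,\Si X)$ is finite-dimensional.
\end{itemize}
\end{Thm}

In \cite{KW} the conditions in (c) are part of the definition of
$\ch(\Ga)$, so (c) says that the two definitions agree. The definition
above is the one used for $\ch(\Ga_G)$ in \cite[Definition 5.8]{W}.

\section{Group actions on relative Ginzburg algebras}\label{S3}

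From now on $G$ is a finite group whose order is invertible in $k$. If $G$
acts on a dg algebra $A$, the skew group dg algebra is
$A*G=\bigoplus_{g\in G}Ag$, with $gx={}^gx\,g$ and $dg=0$.

\begin{assumption}\label{A:act}
The group $G$ acts on the algebra $kQ$, permuting the $e_i$ and preserving
$F_0$, $V$ and $V_F$. It fixes $W$ up to rotation of cycles.
\end{assumption}

Let $G$ act contragrediently on $V^*$ and fix $t$. By \eqref{eq:der} we
have ${}^g(\partial_\phi W)=\partial_{{}^g\phi}W$, and
$\sum_a a\otimes a^*\in V\otimes_kV^*$ is invariant. Hence $G$ acts on
$\widetilde\Ga$ and $\Ga$ by dg automorphisms. All computations in this
section take place in $\widetilde\Ga*G$. Note that $e$ and $t$ commute with
the subalgebra $S=R*G$.

\subsection{The new ice quiver with potential}
In this section we suppose that $k$ is a splitting field for the
stabilizers $G_i$, $i\in Q_0$. The construction of $Q_G$ requires this; see
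Remark \ref{Rem:split}.

Let $\la=(i,\rho)$ run through the pairs in which $i$ belongs to a fixed
set of representatives of the $G$-orbits in $Q_0$ and $\rho=kG_ie_\rho$ to
a set of representatives of the simple $kG_i$-modules, with $e_\rho$ a
primitive idempotent. Put $\ep_\la=e_ie_\rho$ and $\ep=\sum_\la\ep_\la$.
We have $e_{gi}=ge_ig^{-1}$ and $e_iSe_i\cong kG_i$, and $e_iSe_j=0$ for
$i,j$ in different orbits. Therefore
\[
S\cong\prod_iM_{[G:G_i]}(kG_i)\cong\prod_\la M_{n_\la}(k),
\qquad n_\la=[G:G_i]\dim\rho,
\]
and $\ep_\la$ is an idempotent of rank one in the factor $\la$. Matrix
units provide indices $p$, each with a type $\la(p)$ and with $n_\la$
indices of type $\la$, and elements $u_p\in\ep_{\la(p)}S$,
$v_p\in S\ep_{\la(p)}$ such that
\begin{equation}\label{eq:units}
u_pv_q=\delta_{pq}\,\ep_{\la(p)},\qquad\sum_pv_pu_p=1 .
\end{equation}
For $x\in\widetilde\Ga*G$ put
\[
x_{pq}=u_pxv_q,\qquad\tr x=\sum_px_{pp}.
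\]
These operations commute with $d$, and $(xy)_{pr}=\sum_qx_{pq}y_{qr}$.

Put $R_G=\ep S\ep=\prod_\la k\ep_\la$. For a $G$-stable graded
sub-bimodule $E$ of $V\oplus V^*\oplus Rt$, put $E*G=\bigoplus_gEg$ and
$E_G=\ep(E*G)\ep$.

\begin{Lem}\label{Lem:tensor}
Multiplication is an isomorphism
$\widehat T_{R_G}(E_G)\iso\ep(\widehat T_R(E)*G)\ep$.
\end{Lem}

\begin{proof}
Since $E*G=E\otimes_RS$, we have
$(E*G)^{\otimes_Sm}=E^{\otimes_Rm}*G$. For $S$-bimodules $M,N$, the map
$M\ep\otimes_{R_G}\ep N\to M\otimes_SN$ has the inverse
$x\otimes y\mapsto\sum_pxv_p\otimes u_py$. This proves the claim in each
length $m$.
\end{proof}

\begin{Def}\label{Def:QG}
The quiver $Q_G$ has the $\la=(i,\rho)$ as vertices, and $\la$ belongs to
$F_G$ if $i\in F_0$. The arrows $\la\to\mu$ of $F_G$ form a basis of
$\ep_\la(V_F*G)\ep_\mu$, and those of $Q_G$ extend it to a basis of
$\ep_\la(V*G)\ep_\mu$. By Lemma \ref{Lem:tensor} for $E=V$, the element
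$W_G=\tr W$ is a potential on $Q_G$. We put $\Ga_G=\Ga(Q_G,F_G,W_G)$. Its
frozen idempotent is $e_G=e\ep$.
\end{Def}

\begin{Rem}
These are the data of \cite[Section 3.5]{W}. There the space of arrows from
$\la=(i,\rho)$ to $\mu$ is $\Hom_{G_i}(\rho,e_i(V*G)\ep_\mu)$, which
evaluation at $e_\rho$ identifies with $\ep_\la(V*G)\ep_\mu$. The potential
there is characterized by being congruent to $W$ modulo commutators, and
indeed $\sum_pu_pWv_p\equiv\sum_pv_pu_pW=W$.
\end{Rem}

\subsection{The Morita reduction}
Below, $a$ runs through the arrows of $Q$ and $b$ through those of $Q_G$.
Define scalars $c^b_{apq}$ and elements $b^*$, $t_\la$ by
\begin{equation}\label{eq:gens}
a_{pq}=\sum_bc^b_{apq}\,b,\qquad
b^*=\sum_{a,p,q}c^b_{apq}\,(a^*)_{qp},\qquad
t_\la=n_\la\ep_\la t .
\end{equation}
If $b\colon\la\to\mu$, then $b^*\in\ep_\mu(V^**G)\ep_\la$. The rule for
multiplying matrices gives
\begin{equation}\label{eq:traces}
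\sum_bbb^*=\tr\sum_aaa^*,\qquad
\sum_bb^*b=\tr\sum_aa^*a,\qquad
\sum_\la t_\la=\tr t .
\end{equation}

\begin{Lem}\label{Lem:basis}
The $t_\la$ with $\la$ unfrozen form a basis of $((1-e)Rt)_G$. The $b^*$
with $b$ unfrozen form a basis of $(V_F^\perp)_G$.
\end{Lem}

\begin{proof}
Left multiplication by $e_ig$ on $S$ has trace $|G|\delta_{g,1}$, so the
trace form of the regular representation of $S$ is non-degenerate. On the
factor $M_{n_\la}(k)$ it is $n_\la$ times the usual trace form. Hence
$n_\la\neq0$ in $k$, which gives the first claim.

Define a linear form $\theta$ on $(V\otimes_RV^*)*G$ by
$\theta(x\phi g)=\delta_{g,1}\phi(x)$ for $x\in V$, $\phi\in V^*$. It
satisfies $\theta(sz)=\theta(zs)$ for $s\in R$ and for $s\in G$, hence for
all $s\in S$. Pair $V*G$ with $V^**G$ by $(x,y)\mapsto\theta(xy)$. Then
\[
(ga)_{g,a}\quad\text{and}\quad(a^*g^{-1})_{g,a}
\]
are dual bases. So the pairing is perfect, and the orthogonal of $V_F*G$ is
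$V_F^\perp*G$. As $\theta(sz)=\theta(zs)$, it restricts to perfect pairings
of $\ep_\la(V*G)\ep_\mu$ with $\ep_\mu(V^**G)\ep_\la$. Let $(b^\circ)$ be
the basis dual to $(b)$. The $b^\circ$ with $b$ unfrozen then form a basis
of $(V_F^\perp)_G$.

By \eqref{eq:units}, a second pair of dual bases of $V*G$ and $V^**G$ is
\[
(v_pbu_q)\quad\text{and}\quad(v_qb^\circ u_p),
\qquad\text{where }b\colon\la(p)\to\la(q).
\]
The sum of the products of corresponding elements is the same for all pairs
of dual bases. Thus
\[
|G|\sum_aaa^*=\sum_{g,a}gaa^*g^{-1}=\sum_{p,q,b}v_p\,bb^\circ\,u_p .
\]
Applying $\tr$ and using \eqref{eq:traces}, we get
$|G|\sum_bbb^*=\sum_{b\colon\la\to\mu}n_\la n_\mu\,bb^\circ$. By Lemma
\ref{Lem:tensor} we may compare the terms that begin with $b$. This yields
\[
b^*=\frac{n_\la n_\mu}{|G|}\,b^\circ\qquad(b\colon\la\to\mu),
\]
and the scalar is non-zero.
\end{proof}

\begin{Thm}\label{Thm:corner}
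The elements $\ep_\la,b,b^*,t_\la$ define an isomorphism of dg algebras
\[
\Ga_G\iso\ep(\Ga*G)\ep .
\]
\end{Thm}

\begin{proof}
By Lemmas \ref{Lem:tensor} and \ref{Lem:basis}, they define an isomorphism
of graded algebras preserving path length. It remains to compute the
differential of $\Ga*G$ on them. Clearly $db=0$. By \eqref{eq:traces},
\[
d\sum_\la t_\la=\tr dt=\tr\sum_a(aa^*-a^*a)=\sum_b(bb^*-b^*b),
\]
and multiplying by $\ep_\la$ on both sides gives the required value of
$dt_\la$. For a cycle $w=a_1\cdots a_m$ of $Q$ we have
\[
\tr w=\sum_{p_1,\dots,p_m}(a_1)_{p_1p_2}(a_2)_{p_2p_3}\cdots(a_m)_{p_mp_1}.
\]
Applying \eqref{eq:der} in $Q_G$ gives the chain rule
$\partial_b\tr w=\sum_{a,p,q}c^b_{apq}(\partial_aw)_{qp}$. Hence
\[
db^*=\sum_{a,p,q}c^b_{apq}\,(\partial_aW)_{qp}=\partial_bW_G .\qedhere
\]
\end{proof}

\begin{Ex}
Let $Q$ have the arrows $a_2\colon1\to2$ and $a_3\colon1\to3$, with $2,3$
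frozen, and let $G=\{1,\sigma\}$ exchange them. Then $Q_G$ has the
idempotents $\ep_\pm=\frac12e_1(1\pm\sigma)$ and $e_2$, and the arrows
$b_\pm=\ep_\pm a_2$. Formula \eqref{eq:gens} gives
$b_\pm^*=2a_2^*\ep_\pm$ and $t_\pm=\ep_\pm t$, and indeed
$dt_\pm=\ep_\pm(a_2a_2^*+a_3a_3^*)\ep_\pm=b_\pm b_\pm^*$.
\end{Ex}

\section{Equivariant relative cluster categories}\label{S4}

Let $G$ act strictly on a $k$-linear additive category $\ca$ by
$X\mapsto X^g$. An object of the \emph{equivariant category} $\ca^G$ is an
object $Y$ of $\ca$ with isomorphisms $\alpha_g\colon Y^g\to Y$ such that
$\alpha_h\circ(\alpha_g)^h=\alpha_{gh}$. Morphisms are those of $\ca$ that
commute with the $\alpha_g$. For $X\in\ca$, permuting the summands makes
$X[G]=\bigoplus_gX^g$ equivariant. Taking the component at $g=1$ gives
bijections
\begin{equation}\label{eq:adj}
\Hom_{\ca^G}(X[G],(Y,\alpha))\cong\Hom_\ca(X,Y),\qquad
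\Hom_{\ca^G}((Y,\alpha),X[G])\cong\Hom_\ca(Y,X),
\end{equation}
with inverses $f\mapsto(\alpha_gf^g)_g$ and
$f\mapsto(f^g\alpha_g^{-1})_g$. The two morphisms corresponding to $1_Y$,
\begin{equation}\label{eq:retract}
(Y,\alpha)\longrightarrow Y[G]\longrightarrow(Y,\alpha),
\end{equation}
have composite $|G|$. Thus $(Y,\alpha)$ is naturally a retract of $Y[G]$.

Now let $(A,e)$ be as in Section \ref{S2.2}, let $G$ act on $A$ fixing $e$,
and put $B=A*G$. Let $X^g$ be the restriction of a dg $A$-module $X$ along
$x\mapsto{}^gx$. A dg $B$-module is the same thing as an equivariant dg
$A$-module, via $\alpha_g(m)=mg$. In these terms the restriction functor
$\Res$ forgets $\alpha$, and $\Ind X=X\otimes_AB$ is $X[G]$.

The functors $(-)^g$, $\Res$ and $\Ind$ commute with shifts and cones. On
underlying complexes, with their action of $e$, each is the identity or a
sum of $|G|$ copies of it. So they preserve acyclic modules and $\pvd_e$.
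They send free modules of finite rank to such modules, so they preserve
$\per$. In particular $\pvd_eB\subseteq\per B$ by \eqref{eq:retract}, and
$\cc(B)$ is defined. For $A=\Ga$ it is the category of
\cite[Definition 5.3]{W}, since $\pvd_eB=\Res^{-1}(\pvd_eA)$.

It follows that $(-)^g$, $\Res$ and $\Ind$ induce triangle functors on
$\cc(A)$ and $\cc(B)$. Natural transformations between their composites,
and identities among such transformations, descend as well. Indeed, a
transformation that is natural for an invertible morphism is natural for
its inverse, and it extends uniquely to summands. We therefore obtain:
\begin{itemize}
\item[(i)] an action of $G$ on $\cc(A)$ and a functor
$\Phi\colon\cc(B)\to\cc(A)^G$, $M\mapsto(\Res M,\alpha)$, which commutes
with $\Si$ and satisfies $\Phi\Ind X=X[G]$;
\item[(ii)] adjunctions $\Ind\dashv\Res\dashv\Ind$ between $\cc(A)$ and
$\cc(B)$, the unit of the first being the inclusion of the summand $g=1$;
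\item[(iii)] a natural presentation of each $M\in\cc(B)$ as a retract of
$\Ind\Res M$, compatible with $\Si$.
\end{itemize}

\begin{Prop}\label{Prop:cluster}
The category $\cc(A)^G$ is triangulated, a triangle being distinguished
when its underlying triangle in $\cc(A)$ is. The functor
$\Phi\colon\cc(A*G)\to\cc(A)^G$ is a triangle equivalence.
\end{Prop}

\begin{proof}
The composite
\[
\Hom_{\cc(B)}(\Ind X,M)\xrightarrow{\ \Phi\ }
\Hom_{\cc(A)^G}(X[G],\Phi M)\iso\Hom_{\cc(A)}(X,\Res M),
\]
whose second map is \eqref{eq:adj}, is the adjunction bijection (ii). So
the first map is bijective, and $\Phi$ is fully faithful by (iii). By
\eqref{eq:retract}, every object of $\cc(A)^G$ is a retract of some
$Y[G]=\Phi\Ind Y$. Since $\cc(B)$ is idempotent complete, $\Phi$ is an
equivalence.

It remains to see that a sequence $\Delta=(L\to M\to N\to\Si L)$ in
$\cc(B)$ is distinguished whenever $\Res\Delta$ is. In that case
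$\Ind\Res\Delta$ is distinguished, and by (iii) it has $\Delta$ as a direct
summand. Direct summands of distinguished triangles are distinguished
\cite[Proposition 1.2.3]{Ne}.
\end{proof}

\section{Equivariant Higgs categories}\label{S5}

Let Assumption \ref{A:act} hold. Since $\Ga^g\cong\Ga$ and
$(e\Ga)^g\cong e\Ga$, the subcategories $\add\Ga$, $\cp$ and $\ch(\Ga)$ of
$\cc(\Ga)$ are $G$-stable. The category $\ch(\Ga)^G$ is extension-closed in
$\cc(\Ga)^G$, hence extriangulated. Its $\mathbb E$-triangles are the
triples of equivariant morphisms that form an $\mathbb E$-triangle of
$\ch(\Ga)$.

\begin{Thm}[Wu \cite{W}]\label{Thm:main}
Let $G$ be a finite group of order invertible in $k$, acting on $(Q,F,W)$
as in Assumption \ref{A:act}.
\begin{itemize}
\item[(1)] The triangle equivalence $\Phi\colon\cc(\Ga*G)\iso\cc(\Ga)^G$
restricts to an equivalence of extriangulated categories
$\ch(\Ga*G)\iso\ch(\Ga)^G$.
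\item[(2)] Under Assumption \ref{A:fin}, the category $\ch(\Ga)^G$ is
Frobenius, its projective-injective objects form $\cp^G$, and $\Ga[G]$ is a
cluster-tilting object.
\item[(3)] Suppose that $k$ splits the stabilizers, so that $\Ga_G$ is
defined. There is a triangle equivalence $\cc(\Ga_G)\simeq\cc(\Ga*G)$ whose
composite with $\Phi$ restricts to an equivalence of extriangulated
categories
\[
\ch(\Ga_G)\iso\ch(\Ga)^G
\]
and to equivalences $\add e_G\Ga_G\simeq\cp^G$ and
$\add\Ga_G\simeq\add\Ga[G]$. Under Assumption \ref{A:fin}, both sides are
Frobenius and the cluster-tilting object $\Ga_G$ is basic.
\end{itemize}
\end{Thm}

\begin{proof}
Put $\La=\Ga*G$, so that $\La=\Ind\Ga$ and $e\La=\Ind e\Ga$.

(1) For $M\in\cc(\La)$ and $T\in\{\Ga,e\Ga\}$, property (ii) gives
\begin{equation}\label{eq:ext}
\begin{aligned}
\Hom(\Ind T,\Si^nM)&\cong\Hom(T,\Si^n\Res M),\\
\Hom(M,\Si^n\Ind T)&\cong\Hom(\Res M,\Si^nT).
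\end{aligned}
\end{equation}
Taking $T=e\Ga$, we see that $M\in\ch(\La)$ if and only if
$\Res M\in\ch(\Ga)$. Now (1) follows from Proposition \ref{Prop:cluster}.

(2) Since $\Res\Ind X=\bigoplus_gX^g$, the functor $\Ind$ maps $\ch(\Ga)$
to $\ch(\La)$. The same formula and (iii) show that
\begin{equation}\label{eq:add}
M\in\add\Ind T\iff\Res M\in\add T\qquad(T\in\{\Ga,e\Ga\}).
\end{equation}
Thus $\Phi$ identifies $\add e\La$ with $\cp^G$. It sends $\La$ to
$\Ga[G]$, so we may work in $\ch(\La)$. We use Theorem \ref{Thm:KW}(a),(b)
for $\Ga$.

The objects of $\add e\La$ lie in $\ch(\La)$, and they are projective and
injective by its definition. Given $M\in\ch(\La)$, choose a deflation
$P\to\Res M$ and an inflation $\Res M\to I$ with $P,I\in\cp$. Then
\[
\Ind P\to\Ind\Res M\to M\qquad\text{and}\qquad M\to\Ind\Res M\to\Ind I
\]
are composites of two deflations and of two inflations respectively,
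because the maps from (iii) split. Hence there are enough projectives and
injectives, and each projective or injective object lies in $\add e\La$.

By \eqref{eq:ext}, each of the conditions $\mathbb E(\La,M)=0$ and
$\mathbb E(M,\La)=0$ is equivalent to $\Res M\in\add\Ga$, and so by
\eqref{eq:add} to $M\in\add\La$. If $T_0\to\Res M$ is a right
$\add\Ga$-approximation, then by adjunction every morphism
$\La=\Ind\Ga\to M$ factors through the adjoint map $\Ind T_0\to M$. Left
approximations are obtained dually. So $\La$ is cluster-tilting.

(3) Identify $\Ga_G$ with $\ep\La\ep$ by Theorem \ref{Thm:corner}. By
\eqref{eq:units} we have $\La\ep\La=\La$, so $M\mapsto M\ep$ is an
equivalence from dg $\La$-modules to dg $\Ga_G$-modules. The map
$m\mapsto(mv_p)_p$ is an isomorphism of complexes
$M\cong\bigoplus_pM\ep_{\la(p)}$ commuting with $e$. Hence the equivalence
matches acyclic modules with acyclic modules, and $\pvd_e\La$ with
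$\pvd_{e_G}\Ga_G$. Likewise $\La\cong\bigoplus_p\ep_{\la(p)}\La$ and
$e\La\cong\bigoplus_pe\ep_{\la(p)}\La$, so it matches $\add\La$ with
$\add\Ga_G$, and $\add e\La$ with $\add e_G\Ga_G$. It therefore induces
equivalences $\cc(\La)\simeq\cc(\Ga_G)$ and $\ch(\La)\simeq\ch(\Ga_G)$.
With (1), (2) and \eqref{eq:add}, this proves everything except that
$\Ga_G$ is basic.

In the perfect derived categories and in the relative cluster categories,
adjunction gives $\End(\La)\cong\Hom(\Ga,\Res\La)$, and $\Res\La$ is free
of finite rank. So by Theorem \ref{Thm:KW}(b) the quotient functor is fully
faithful on $\add\La$. Thus $\End_{\cc(\Ga_G)}(\Ga_G)=H^0\Ga_G$. This is a
quotient of the completed path algebra of $Q_G$ by an ideal contained in
its radical. Hence the summands $\ep_\la\Ga_G$ have local endomorphism
rings and are pairwise non-isomorphic.
\end{proof}

\begin{Rem}\label{Rem:split}
The splitting hypothesis in (3) holds for algebraically closed $k$. It is
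implicit in \cite{W}, which uses Demonet's isomorphism
$kQ_G\cong\ep(kQ*G)\ep$, and it cannot be omitted. If $Q=F$ is a single
vertex, $k=\mathbb R$ and $|G|=3$, then $\ch(\Ga)^G$ is the category of
finite-dimensional modules over $\mathbb R\times\mathbb C$, whereas $Q_G$
has path algebra $\mathbb R\times\mathbb R$.
\end{Rem}

\appendix
\section{The non-equivariant theorem over an arbitrary field}\label{SA}

We prove Theorem \ref{Thm:KW} by a variant of the fundamental domain
arguments of Amiot \cite{Am} and Iyama--Yang \cite{IYa}, starting from the
resolutions of simple modules used by Keller--Yang \cite{KY}.

Put $J=H^0\Ga$, $\ct=\add\Ga$ and $\cc=\cc(\Ga)$. Write $\tau$ for the
standard truncations and $Y^\vee=\RHom_\Ga(Y,\Ga)$ for the duality between
$\per\Ga$ and $\per\Ga^{op}$. In this appendix $*$ denotes extensions of
subcategories. Since $\Ga$ is non-positively graded, $\per\Ga$ has a
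bounded co-t-structure with coheart $\ct$ \cite[Proposition 2.8]{IYa}.
Explicitly, a perfect $Y$ with $H^{>0}Y=0$ lies in
$\ct*\Si\ct*\dots*\Si^r\ct$ for some $r$, and one can take $r=1$ if
$H^{>1}(Y^\vee)=0$. In particular, the top cohomology of a perfect module
is finitely presented over $J$. The first two lemmas also hold for left
modules, with symmetric proofs.

\begin{Lem}\label{Lem:simple}
Every $N\in\pvd_e\Ga$ is perfect, $N^\vee\in\pvd_e\Ga^{op}$, and
$H^n(N^\vee)=0$ whenever $H^{3-n}N=0$.
\end{Lem}

\begin{proof}
Let $\fm$ be the arrow ideal of $\Ga$. By d\'evissage we may take
$N=e_i\Ga/e_i\fm$ with $i$ unfrozen. The module
$e_i\fm=\bigoplus_xx\Ga$, where $x$ runs through the generators starting at
$i$, is an iterated extension of shifts of the $e_j\Ga$: filter by the
degree of $x$. So $N$ is perfect, and $N^\vee$ is the cocone $C$ of the map
$\Ga e_i\to\Hom_\Ga(e_i\fm,\Ga)$ to the morphism complex.

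Write the elements of $C$ as pairs $(y,f)$. Let $\pi\colon C\to\Ga e_i$ be
the surjection $(y,f)\mapsto f(t_i)$, of degree $-3$, and let $K$ be its
kernel. For $(y,f)\in K$ we have
\[
\pi d(y,f)=\pm yt_i\pm f(dt_i)=\pm yt_i\pm
\Bigl(\sum_{a\colon i\to j}f(a)a^*-\sum_{a\colon j\to i}f(a^*)a\Bigr).
\]
Each generator ending at $i$ occurs exactly once as a right-hand factor.
So $\pi d$ maps $K$ bijectively onto $\fm e_i$. Hence
$\pi^{-1}(\fm e_i)=K\oplus dK$ is an acyclic dg submodule of $C$, and
$N^\vee\cong\Si^{-3}(\Ga e_i/\fm e_i)$.
\end{proof}

Consequently $\pvd_e\Ga$ is left and right orthogonal to the shifts of
$e\Ga$. So for perfect $Y$,
\begin{equation}\label{eq:frozen}
\Hom_\cc(e\Ga,\Si^nY)=H^n(Y)e,\qquad
\Hom_\cc(Y,\Si^ne\Ga)=eH^n(Y^\vee).
\end{equation}
From here on Assumption \ref{A:fin} is in force.

\begin{Lem}\label{Lem:trunc}
A finitely presented $J$-module annihilated by $e$ is finite-dimensional.
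If $Y$ is perfect and $H^{>m}(Y)e=0$, then $\tau_{>m}Y\in\pvd_e\Ga$.
\end{Lem}

\begin{proof}
The algebra $J$ and its finitely presented modules are pseudocompact, so
their annihilators are closed. A module as in the statement is therefore
finitely generated over $J/\overline{JeJ}$, which is the finite-dimensional
Jacobian algebra of $(\overline Q,\overline W)$. For the second claim, let
$H^lY$ be the top cohomology and suppose $l>m$. Then
$\Si^{-l}H^lY\in\pvd_e\Ga$ by the first claim, so $\tau_{<l}Y$ is perfect.
Conclude by induction on $l$.
\end{proof}

\begin{Lem}\label{Lem:rigid}
For $n=0,1$ the map $H^n\Ga\to\Hom_\cc(\Ga,\Si^n\Ga)$ is bijective. In
particular $\ct$ is rigid in $\cc$.
\end{Lem}

\begin{proof}
Let $s\colon\Si^n\Ga\to Y$ be a morphism of $\per\Ga$ with cone
$N\in\pvd_e\Ga$. It lifts to $s'\colon\Si^n\Ga\to\tau_{\le0}Y$, with cone
$\tau_{\le0}N$. By Lemma \ref{Lem:simple} we have
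$\Hom(\tau_{\le0}N,\Si^{n+1}\Ga)=0$, so $s'$ has a retraction $r$. Every
$f\colon\Ga\to Y$ has a unique lift $f'$ to $\tau_{\le0}Y$, and
$s^{-1}f=rf'$ in $\cc$. This gives surjectivity. If
$h\colon\Ga\to\Si^n\Ga$ satisfies $sh=0$, then $s'h=0$ by uniqueness, and
so $h=0$. This gives injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:KW}]
Let $X\in\ch(\Ga)$.

(c) The object $X$ is the image of an idempotent $p$ of
$\per\Ga/\pvd_e\Ga$. The cone of $1-p$ is a perfect module $Y$ with
$Y\cong X\oplus\Si X$ in $\cc$. By \eqref{eq:frozen}, any such $Y$
satisfies $H^{>0}(Y)e=0$ and $eH^{>1}(Y^\vee)=0$. By Lemma \ref{Lem:trunc}
we may replace $Y$ by $\tau_{\le0}Y$, and $N=\tau_{>1}(Y^\vee)$ lies in
$\pvd_e\Ga^{op}$. Put $Z=(\tau_{\le1}(Y^\vee))^\vee$. There is a triangle
\[
N^\vee\to Y\to Z\to\Si N^\vee ,
\]
and Lemma \ref{Lem:simple} gives $N^\vee\in\pvd_e\Ga$ and
$H^{>1}(N^\vee)=0$. Thus $Z\cong X\oplus\Si X$ in $\cc$. Moreover
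$H^{>0}Z=0$ and $H^{>1}(Z^\vee)=0$, whence $Z\in\ct*\Si\ct$.

In $\cc$ the class $\ct*\Si\ct$ is closed under summands (compare
\cite[Proposition 2.1]{IYo}). Indeed, let $f\colon T_0\to X_1\oplus X_2$
have components $f_1,f_2$ and cocone $T_1$, with $T_0,T_1\in\ct$. By
rigidity $f$ is a right $\ct$-approximation, so $f$ and $f_1\oplus f_2$
factor through each other. The cocone of
$(f,f_1\oplus f_2)\colon T_0^3\to X_1\oplus X_2$ is therefore isomorphic to
$T_1\oplus T_0^2$ and has the cocones of $f_1$ and $f_2$ as summands.

So there are triangles with $T_i,T^i\in\ct$,
\[
T_1\to T_0\to X\to\Si T_1,\qquad X\to T^0\to T^1\to\Si X .
\]
By the second, $\Hom(\Ga,\Si X)$ is finitely presented over $J$. It is
annihilated by $e$, hence finite-dimensional by Lemma \ref{Lem:trunc}.

(b) We have $\Ga\in\ch(\Ga)$ by \eqref{eq:frozen}. By Lemma
\ref{Lem:rigid}, $\Ga$ is rigid with endomorphism algebra $J$. So
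$T_0\to X$ and $X\to T^0$ are $\ct$-approximations. If
$\mathbb E(X,\Ga)=0$, the first triangle splits, and if
$\mathbb E(\Ga,X)=0$, the second does. In both cases $X\in\ct$.

(c) and (b) being proved, we turn to (a). The objects of $\cp$ are
projective and injective by definition. Composing $T_0\to X$ with a right
$\cp$-approximation of $T_0$ gives a right $\cp$-approximation $P\to X$.
Let $X'$ be its cocone. The approximation property gives
$\Hom(e\Ga,\Si X')=0$, and the other conditions for $X'\in\ch(\Ga)$ follow
from the long exact sequences, as $P,X\in\ch(\Ga)$. So $P\to X$ is a
deflation. Dually there is an inflation $X\to I$ with $I\in\cp$. These
split if $X$ is projective, respectively injective, which proves (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} C.~Amiot, \emph{Cluster categories for algebras of global
dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).

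\bibitem{AP} C.~Amiot and P.-G.~Plamondon, \emph{The cluster category of a
surface with punctures via group actions}, arXiv:1707.01834.

\bibitem{BSW} R.~Bocklandt, T.~Schedler and M.~Wemyss,
\emph{Superpotentials and higher order derivations}, J. Pure Appl. Algebra
214 (2010).

\bibitem{BMRRT} A.~B.~Buan, B.~R.~Marsh, M.~Reineke, I.~Reiten and
G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204
(2006).

\bibitem{Ch} X.-W.~Chen, \emph{A note on separable functors and monads with
an application to equivariant derived categories}, Abh. Math. Semin. Univ.
Hambg. 85 (2015).

\bibitem{Chr} M.~Christ, \emph{$\infty$-categorical group quotients via
skew group algebras}, arXiv:2501.13666.

\bibitem{CBH} W.~Crawley-Boevey and M.~P.~Holland, \emph{Noncommutative
deformations of Kleinian singularities}, Duke Math. J. 92 (1998).

\bibitem{D10} L.~Demonet, \emph{Skew group algebras of path algebras and
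preprojective algebras}, J. Algebra 323 (2010).

\bibitem{D11} L.~Demonet, \emph{Categorification of skew-symmetrizable
cluster algebras}, Algebr. Represent. Theory 14 (2011).

\bibitem{El} A.~Elagin, \emph{On equivariant triangulated categories},
arXiv:1403.7027.

\bibitem{FZ} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I:
Foundations}, J. Amer. Math. Soc. 15 (2002).

\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Rigid modules
over preprojective algebras}, Invent. Math. 165 (2006).

\bibitem{Gi} V.~Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.

\bibitem{GPP} S.~Giovannini, A.~Pasquali and P.-G.~Plamondon, \emph{Quivers
with potentials and actions of finite abelian groups}, arXiv:1912.11284.

\bibitem{IYa} O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi--Yau
reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{IYo} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated
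categories and rigid Cohen--Macaulay modules}, Invent. Math. 172 (2008).

\bibitem{KK} M.~Karakikes and P.~Kostas, \emph{Homological aspects of
separable extensions of triangulated categories}, arXiv:2604.17996.

\bibitem{KW} B.~Keller and Y.~Wu, \emph{Relative cluster categories and
Higgs categories with infinite-dimensional morphism spaces}, with an
appendix by C.~Fraser and B.~Keller, arXiv:2307.12279.

\bibitem{KY} B.~Keller and D.~Yang, \emph{Derived equivalences from
mutations of quivers with potential}, Adv. Math. 226 (2011).

\bibitem{LM} P.~Le Meur, \emph{Crossed products of Calabi--Yau algebras by
finite groups}, J. Pure Appl. Algebra 224 (2020), 106394.

\bibitem{LM2} P.~Le Meur, \emph{On the Morita reduced versions of skew
group algebras of path algebras}, arXiv:1810.12612.

\bibitem{NP} H.~Nakaoka and Y.~Palu, \emph{Extriangulated categories, Hovey
twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er.
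Cat\'eg. 60 (2019).

\bibitem{Ne} A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud.
148, Princeton University Press, 2001.

\bibitem{RR} I.~Reiten and C.~Riedtmann, \emph{Skew group algebras in the
representation theory of Artin algebras}, J. Algebra 92 (1985).

\bibitem{Sun} C.~Sun, \emph{A note on equivariantization of additive
categories and triangulated categories}, arXiv:1708.05275.

\bibitem{W23} Y.~Wu, \emph{Relative cluster categories and Higgs
categories}, Adv. Math. 424 (2023).

\bibitem{W} Y.~Wu, \emph{Group actions on relative cluster categories and
Higgs categories}, arXiv:2502.10670.

\end{thebibliography}

\end{document}
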